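\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{btheorem}{Theorem}
\renewcommand{\thebtheorem}{\Alph{btheorem}}
\newtheorem*{ctheorem}{Theorem A.IX$'$}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\XN}{X^{(N)}_e}
\newcommand{\XNp}{X^{(N')}_e}
\newcommand{\WN}{W^{(N)}_e}

\title{A short proof of the Cordes--Hume theorem\\ on stability and the Morse boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cordes and Hume showed that a geodesic metric space is exhausted by hyperbolic strata which capture its stable subsets, and whose boundaries recover the Morse boundary and are preserved up to quasi-symmetry by quasi-isometries. We give a short proof of this theorem. The geometry is contained in one step: cut a quasi-geodesic at its closest point to the basepoint. No earlier result about Morse geodesics in general spaces is used. We also identify the convention on Morse gauges which is needed for the strata to be quasi-convex.
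\end{abstract}

\section{Introduction}

A geodesic $\gamma$ is \textbf{$N$-Morse}, for a function $N$ called a gauge, if no $(K,C)$-quasi-geodesic joining two of its points gets further than $N(K,C)$ from $\gamma$. The notion goes back to Morse \cite{Mor24}. In a hyperbolic space one gauge serves for all geodesics, and in other spaces the Morse geodesics mark out the directions in which the space looks hyperbolic.

There are two standard ways to organise these directions. One is stability, introduced by Durham--Taylor \cite{DT15}. Following \cite{CH17}, call a subset \textbf{$N$-stable} if it is quasi-convex and any two of its points are the endpoints of an $N$-Morse geodesic. The other is the Morse boundary of Cordes \cite{Cor17}, which extends the contracting boundary of Charney--Sultan \cite{CS15} to all proper geodesic spaces.

Cordes and Hume \cite{CH17} brought the two together by means of the \textbf{strata}
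\[
 \XN=\{x\in X : \text{some geodesic from $e$ to $x$ is $N$-Morse}\}.
\]
It is convenient to consider also the union $\WN$ of all $N$-Morse geodesics, segments or rays, which start at $e$.

Two conventions for the term ``$N$-Morse'' are in use. The \textbf{plain} one is the definition above, and is the one written in \cite{Cor17,CH17}. The \textbf{hereditary} one, used for instance in \cite{KMZ24}, requires the same condition of every subsegment. In that case $\XN=\WN$. Our proof treats both conventions at once.

\begin{btheorem}[{\cite[Theorem A]{CH17}}]\label{thm:A}
Let $X$ and $Y$ be geodesic metric spaces and fix $e\in X$. The following hold in either convention.
\begin{enumerate}[label=\textup{\Roman*}]
\item (Covering) Each point of $X$ belongs to some stratum $\XN$.
\item (Partial order) $\XN\subseteq\XNp$ whenever $N\leq N'$.
\item (Hyperbolicity) The stratum $\XN$ is $8N(3,0)$-hyperbolic.
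\item (Stability) For some $N'$ depending only on $N$, all geodesics between points of $\XN$ are $N'$-Morse, the set $\WN$ is $N'$-stable, and $\XN\subseteq\WN\subseteq\XNp$. In particular, in the hereditary convention $\XN$ is $N'$-stable.
\item (Universality) A stable subset of $X$ lies in some stratum, as a quasi-convex subset.
\item (Boundary) The sequential boundary $\partial\XN$ carries a visual metric, and any two such metrics are quasi-symmetric. If $\XN\subseteq\XNp$, then the induced map $\partial\XN\to\partial\XNp$ is a quasi-symmetry onto its image.
\item (Gromov boundary) When $X$ is hyperbolic, $\XN=X$ for all large enough $N$, and $\partial\XN$ is then quasi-symmetric to the Gromov boundary of $X$.
\item (Morse boundary) When $X$ is proper, the direct limit of the topological spaces $\partial\XN$ is the Morse boundary of $X$.
\item (Quasi-isometries) Given a quasi-isometry $f\colon X\to Y$ and a gauge $N$, there is a gauge $N'$ with $f(\XN)\subseteq Y^{(N')}_{f(e)}$, and $f$ induces a map $\partial\XN\to\partial Y^{(N')}_{f(e)}$ which is a quasi-symmetry onto its image.
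\end{enumerate}
\end{btheorem}

Only part IV is worded differently in substance from \cite{CH17}, where $\XN$ itself is said to be $N'$-stable. We prove exactly this in the hereditary convention. In the plain convention we prove everything except the quasi-convexity of $\XN$, and that assertion is false (Example \ref{ex:comb}).

The argument also gives the strengthening of IX found in \cite{CH17}.

\begin{ctheorem}
Fix $e\in X$ and $o\in Y$. Suppose that each stratum $\XN$ quasi-isometrically embeds in some $Y^{(M)}_o$. Then each $\partial\XN$ admits a map to some $\partial Y^{(M)}_o$ which is a quasi-symmetry onto its image.
\end{ctheorem}

A converse is also stated there, but it fails without further hypotheses (Example \ref{ex:star}).

\medskip
The proof in \cite{CH17} goes through triangles. One first shows that a triangle with two Morse sides is slim. Next, its third side is Morse \cite[Lemma 2.3]{Cor17}; this uses slimness, the taming of quasi-geodesics, and the permanence properties in \cite[Lemma 2.5]{CS15}. Part IX then comes from adapting \cite[Proposition 5.15]{GH90} to the strata, or from \cite{BoS00}. Part VIII uses the assertion that limits of $N$-Morse geodesics are $N$-Morse, which later required a correction \cite{CSZ24}. Subsequent treatments known to us, such as \cite{CCM19,KMZ24,HL26}, build on the same triangle lemmas.

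None of these results is needed here. We cut an arbitrary quasi-geodesic, and not just a geodesic, at its closest point to $e$ (Lemma \ref{lem:cut}). This gives hyperbolicity, and it locates every quasi-geodesic between two points of $\WN$ up to bounded Hausdorff distance (Lemma \ref{lem:V}). Stability, universality and the invariance of the strata become cases of a single statement (Proposition \ref{prop:morse}). All the quasi-symmetries come from one formula for the distance between two geodesics (Lemma \ref{lem:dist}), and VIII is a compactness argument. Apart from the Arzel\`a--Ascoli theorem, we quote only the textbook facts on hyperbolic spaces listed in Section \ref{sec:hyp}.

\medskip
The individual devices have precedents. Joining a quasi-geodesic to a closest-point segment, with the constant $2K+1$, is taken from the proof of \cite[Lemma 2.3]{Cor17}, where it is done at the centre of a triangle already known to be slim. It is done at the basepoint, for geodesics only, in \cite[Lemma 2.2]{Cor17} and \cite{CH17}. The last paragraph of the proof of Lemma \ref{lem:V} is a variant of a standard step in the proof of the Morse lemma. Reading a cross-difference as a distance between geodesics is classical in hyperbolic spaces; see Paulin \cite{Pau96}. Comparing the two boundaries in VIII only after enlarging the gauge is a formulation which appears in \cite[Section 2]{HL26}, where it is credited to \cite{CH17} and to work of Liu. Our contribution is the arrangement that makes the intermediate results unnecessary.

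\section{Preliminaries}

\subsection{Morse geodesics and the Morse boundary}

Neighbourhoods are closed, and $[x,y]$ denotes any geodesic from $x$ to $y$. A subset $S$ is \textbf{quasi-convex} if all geodesics between its points lie in a fixed neighbourhood of $S$. A map $f$ is a \textbf{$(K,C)$-quasi-isometric embedding} if
\[
 K^{-1}d(x,y)-C\leq d(f(x),f(y))\leq Kd(x,y)+C
\]
for all $x,y$. It is a \textbf{quasi-isometry} if moreover its image is $C$-dense, and it then has a quasi-inverse whose constants depend only on $K,C$. A \textbf{quasi-geodesic} is a quasi-isometric embedding $q$ of an interval $[a,b]$. It need not be continuous.

A \textbf{gauge} assigns an element $N(K,C)$ of $\N$ to each pair of integers $K\geq1$, $C\geq0$; other constants are rounded up. Gauges are ordered pointwise.

\begin{definition}
Let $X$ be proper. Write $\mathcal R_N$ for the space of $N$-Morse geodesic rays starting at $e$, with the compact-open topology. Rays $\alpha,\beta$ are \textbf{equivalent} if $\sup_t d(\alpha(t),\beta(t))<\infty$. The \textbf{Morse boundary} $\partial_MX$ is the direct limit over $N$ of the quotients of the spaces $\mathcal R_N$ by this relation. Thus $F\subseteq\partial_MX$ is closed exactly when its preimage in every $\mathcal R_N$ is closed.
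\end{definition}

\subsection{Boundaries of hyperbolic spaces}\label{sec:hyp}

Put $(x\cdot y)_e=\frac12(d(e,x)+d(e,y)-d(x,y))$. A metric space $Z$, geodesic or not, is \textbf{$\delta$-hyperbolic} if
\begin{equation}\label{eq:hyp}
 (x\cdot z)_e\geq\min\{(x\cdot y)_e,(y\cdot z)_e\}-\delta
\end{equation}
for all $e,x,y,z\in Z$. Its \textbf{sequential boundary} $\partial Z$ consists of the sequences with $(x_i\cdot x_j)_e\to\infty$, two of which are identified when $(x_i\cdot y_j)_e\to\infty$. For $\xi,\eta\in\partial Z$, let $(\xi\cdot\eta)_e$ be the supremum of $\liminf_{i,j}(x_i\cdot y_j)_e$ over all representatives. A metric on $\partial Z$ is \textbf{visual}, with parameter $\varepsilon>0$, if it agrees with $\exp(-\varepsilon(\xi\cdot\eta)_e)$ up to a bounded factor. Moving $e$ changes the products by a bounded amount, so neither $\partial Z$ nor the class of visual metrics depends on $e$. In particular $e$ may be taken in an ambient space.

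We use the following classical facts.
\begin{enumerate}[label=(H\arabic*)]
\item If \eqref{eq:hyp} holds for one $e\in Z$ and all $x,y,z$, then $Z$ is $2\delta$-hyperbolic \cite[1.1.B]{Gro87}.
\item If $Z$ is $\delta$-hyperbolic and $(x_n),(y_n)$ represent distinct points $\xi,\eta$, then $(\xi\cdot\eta)_e$ is finite, the sequence $(x_n\cdot y_n)_e$ is bounded, and its accumulation points are within $2\delta$ of $(\xi\cdot\eta)_e$ \cite[Lemma 2.2.2]{BS07}.
\item The boundary of a hyperbolic space carries a visual metric \cite[Theorem 2.2.7]{BS07}.
\item In a geodesic hyperbolic space there is a gauge $N_0$ such that all geodesics are $N_0$-Morse \cite[III.H.1.7]{BH99}. This is needed only for VII and the examples.
\end{enumerate}

A topological embedding $\phi$ of metric spaces is a \textbf{quasi-symmetry onto its image} if there is a homeomorphism $\theta$ of $[0,\infty)$ such that, for all distinct $\xi,\eta,\zeta$,
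\[
 \frac{d(\phi(\xi),\phi(\zeta))}{d(\phi(\xi),\phi(\eta))}\leq\theta\left(\frac{d(\xi,\zeta)}{d(\xi,\eta)}\right).
\]

\section{The strata and their boundaries}

In this section we prove Theorem \ref{thm:A}. Fix either convention. Our arguments assume only the plain condition and establish the hereditary one, so the choice makes no difference.

Write $\abs{x}=d(e,x)$. For a fixed gauge $N$, call an $N$-Morse segment or ray starting at $e$ a \textbf{spoke}, and parametrise it by distance from $e$. Let $W=\WN$ be the union of the spokes, so that $\XN\subseteq W$. There is nothing to prove about $W$ when it is empty, so we assume $e\in W$.

If $\alpha,\beta$ are any geodesics starting at $e$, and $x\in\alpha$, $y\in\beta$, then going from $x$ to $y$ by way of $\alpha(t)$ and $\beta(t)$ shows that
\begin{equation}\label{eq:basic}
 (x\cdot y)_e\geq t-\tfrac12 d(\alpha(t),\beta(t))\qquad\text{for } t\leq\min\{\abs x,\abs y\}.
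\end{equation}

Part II is immediate. For I, a $(K,C)$-quasi-geodesic with endpoints on $[e,x]$ has domain of length at most $K(\abs x+C)$. It therefore stays within $K^2(\abs x+C)+C$ of its initial point, and this bound is a gauge for $[e,x]$.

\subsection{Hyperbolicity and stability (A.III and A.IV)}

Put $\delta=4N(3,0)$. Part III is contained in the following statement.

\begin{proposition}\label{prop:hyp}
If $x,y$ lie on spokes $\alpha,\beta$, then
\begin{equation}\label{eq:fellow}
 d(\alpha(t),\beta(t))\leq\delta\qquad\text{for } t\leq(x\cdot y)_e.
\end{equation}
Moreover, $W$ is $2\delta$-hyperbolic.
\end{proposition}

We deduce it from a lemma which is the only place where the Morse property of spokes is used.

\begin{lemma}\label{lem:cut}
Let $\alpha,\beta$ be spokes and let $q\colon[a,b]\to X$ be a $(K,C)$-quasi-geodesic from $x\in\alpha$ to $y\in\beta$. Put $\epsilon=0$ if $q$ is continuous and $\epsilon=1$ otherwise, and let $R=N(2K+1,C+\epsilon)$. There is a number $h$ with $d(e,q)\leq h\leq\min\{\abs x,\abs y\}$ such that
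\begin{enumerate}[label=\textup{(\roman*)}]
\item $d(\alpha(t),\beta(t))\leq4R$ for all $t\leq h$;
\item $\alpha[h,\abs x]\cup\beta[h,\abs y]$ lies in the $(2R+C+1)$-neighbourhood of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z=q(c)$ so that $h=\abs z$ is at most each of $d(e,q)+\epsilon$, $\abs x$ and $\abs y$. Let $P$ be $q|_{[a,c]}$ followed by a geodesic $[z,e]$. We claim that $P$ is a $(2K+1,C+\epsilon)$-quasi-geodesic.

It is enough to consider points $p=q(s)$, with $s\leq c$, and $w\in[z,e]$. Put $u=d(z,w)$ and $\ell=d(p,w)$. The parameters of the two points differ by $(c-s)+u$, and $\ell\leq K(c-s)+C+u$. In the other direction, $\ell\geq\abs p-\abs w\geq u-\epsilon$ by the choice of $z$. Since $d(p,z)\leq\ell+u$, we get
\[
 (c-s)+u\leq K(\ell+u+C)+u\leq(2K+1)(\ell+C+\epsilon),
\]
which proves the claim.

The endpoints of $P$ lie on $\alpha$, so each $p\in P$ is within $R$ of some $\alpha(s)$. Then $s$ is within $R$ of $\abs p$, and hence
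\begin{equation}\label{eq:radial}
 d(p,\alpha(t))\leq2R+\bigl|\abs p-t\bigr|\qquad\text{for all } p\in P,\ t\in[0,\abs x].
\end{equation}
The same holds for $\beta$ and the path obtained by reversing $q|_{[c,b]}$ and appending $[z,e]$. Applying both inequalities to the point $p\in[z,e]$ with $\abs p=t$ gives (i).

Divide $[a,c]$ into steps of length at most $1/K$. The function $\abs{q(\cdot)}$ goes from $\abs x$ to $h$ and changes by at most $C+1$ at each step. So it comes within $C+1$ of every $t\in[h,\abs x]$. Now \eqref{eq:radial} gives (ii) for $\alpha$, and the case of $\beta$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
Apply the lemma to $q=[x,y]$. The triangle inequality gives $(x\cdot y)_e\leq d(e,q)\leq h$, so (i) yields \eqref{eq:fellow}.

Now let $x,y,z$ lie on spokes $\alpha,\beta,\gamma$, and put $t=\min\{(x\cdot y)_e,(y\cdot z)_e\}$. Two applications of \eqref{eq:fellow} give $d(\alpha(t),\gamma(t))\leq2\delta$, so $(x\cdot z)_e\geq t-\delta$ by \eqref{eq:basic}. We conclude by (H1).
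\end{proof}

For $x,y$ on spokes $\alpha,\beta$, define
\[
 V(x,y)=\alpha[m,\abs x]\cup\beta[m,\abs y],\qquad\text{where } m=(x\cdot y)_e.
\]
This is a subset of $W$. In a tree it would be the geodesic $[x,y]$.

\begin{lemma}\label{lem:V}
Let $q\colon[a,b]\to X$ be a $(K,C)$-quasi-geodesic with $d(q(a),x)\leq r$ and $d(q(b),y)\leq r$. Then the Hausdorff distance between $q$ and $V(x,y)$ is bounded in terms of $N,K,C,r$.
\end{lemma}

\begin{proof}
If $a=b$, both arcs of $V(x,y)$ have length at most $d(x,y)\leq2r$ and we are done. Otherwise we redefine $q(a)=x$ and $q(b)=y$, at the cost of adding $2r$ to $C$.

Take $h$ and $R$ from Lemma \ref{lem:cut}. By (i) and \eqref{eq:basic} we have $m\geq h-2R$. So by (ii), $V(x,y)$ lies within $E=4R+C+1$ of $q$.

For the reverse inclusion, recall that $d(\alpha(m),\beta(m))\leq\delta$. Walking down $\alpha$ and up $\beta$, we find points $x=v_0,v_1,\dots,v_n=y$ of $V(x,y)$, with $n\geq1$ and $d(v_i,v_{i+1})\leq\delta+1$. Choose $s_i$ with $d(q(s_i),v_i)\leq E$, taking $s_0=a$ and $s_n=b$. Then
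\[
 \abs{s_i-s_{i+1}}\leq L:=K(2E+\delta+1+C).
\]
Every $s\in[a,b]$ lies between $s_i$ and $s_{i+1}$ for some $i$, and then $d(q(s),v_i)\leq KL+C+E$.
\end{proof}

\begin{proposition}\label{prop:morse}
Let $f\colon X\to Y$ be a quasi-isometry and let $r\geq0$. There is a gauge $N'$, depending only on $N$, $r$ and the constants of $f$, such that every geodesic $\sigma$ in $Y$ with endpoints within $r$ of $f(W)$ is hereditarily $N'$-Morse.
\end{proposition}

\begin{proof}
Let $g$ be a quasi-inverse of $f$. The endpoints of $g\circ\sigma$ are a bounded distance from $W$, so by Lemma \ref{lem:V} all of $g\circ\sigma$ is.

Let $q$ be a $(K,C)$-quasi-geodesic with endpoints on $\sigma$, and let $\tau$ be the subsegment of $\sigma$ between them. The quasi-geodesics $g\circ q$ and $g\circ\tau$ have the same endpoints, and these are a bounded distance from points $x,y\in W$. By Lemma \ref{lem:V} both are at bounded Hausdorff distance from $V(x,y)$, and hence from each other. As $g$ is a quasi-isometric embedding, $q$ lies in a bounded neighbourhood of $\tau$. The bound depends only on $K,C,N,r$ and the constants of $f$, so it defines the required gauge.
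\end{proof}

To obtain IV, take $f$ to be the identity of $X$. Every geodesic between points of $W$ is then $N'$-Morse, and since $e\in W$ this includes $W\subseteq\XNp$. Lemma \ref{lem:V} shows that $W$ is quasi-convex, with a constant depending only on $N$.

\subsection{Universality (A.V)}

Let $S$ be $N$-stable and pick $s\in S$, so that $S\subseteq W^{(N)}_s$. Apply Proposition \ref{prop:morse} with basepoint $s$, with $f$ the identity and with $r=d(e,s)$. Every geodesic from $e$ to a point of $S$ is $N'$-Morse, so $S\subseteq\XNp$. Quasi-convexity of $S$ is part of the definition of stability.

\subsection{Maps between boundaries (A.VI, A.VII and A.IX)}

These three parts are special cases of the next proposition.

\begin{proposition}\label{prop:qs}
Let $W'$ be the union of the $M$-Morse geodesics starting at a point $o\in Y$, and let $f\colon W\to W'$ be a quasi-isometric embedding. Suppose $S\subseteq W$ and $f(S)\subseteq S'\subseteq W'$. Then $(x_n)\mapsto(f(x_n))$ defines a map $\partial S\to\partial S'$ which is a quasi-symmetry onto its image, for any choice of visual metrics.
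\end{proposition}

We first express a difference of Gromov products as a distance. Write $t^+=\max\{t,0\}$.

\begin{lemma}\label{lem:dist}
Let $x,y,z\in W$ and put $\Delta=(x\cdot y)_e-(x\cdot z)_e$. Then
\[
 \Delta^+\leq d([x,y],[e,z])\leq\Delta^++B,
\]
where $B$ depends only on $N$.
\end{lemma}

\begin{proof}
For $p\in[x,y]$ and $w\in[e,z]$, the triangle inequality gives
\[
 d(x,z)+d(e,y)\leq d(x,y)+d(e,z)+2d(p,w).
\]
This says that $\Delta\leq d(p,w)$, and the lower bound follows.

Let $\alpha,\gamma$ be spokes through $x,z$. Put $m=(x\cdot y)_e$ and $t=\min\{m,(x\cdot z)_e\}$. By Lemma \ref{lem:V}, the point $\alpha(m)\in V(x,y)$ is a bounded distance from $[x,y]$, and $\gamma(t)\in V(e,z)$ is a bounded distance from $[e,z]$. By \eqref{eq:fellow}, $d(\alpha(m),\gamma(t))\leq m-t+\delta=\Delta^++\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:qs}]
Geodesics between points of $W$ lie in a fixed neighbourhood of $W$. Extend $f$ to this neighbourhood by first moving each point a bounded distance into $W$. The extension is a $(K,C)$-quasi-isometric embedding for some $K,C$.

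Let $x,y,z\in W$ have images $x',y',z'$. Define $\Delta$ as above, and put $\Delta'=(x'\cdot y')_o-(x'\cdot z')_o$. By Lemma \ref{lem:V} in $Y$, with $r=d(o,f(e))$, the quasi-geodesics $f([x,y])$ and $f([e,z])$ are at bounded Hausdorff distance from $[x',y']$ and $[o,z']$ respectively. So Lemma \ref{lem:dist}, applied in $X$ and in $Y$, gives a constant $A$ independent of $x,y,z$ such that
\begin{equation}\label{eq:plus}
 K^{-1}\Delta^+-A\leq(\Delta')^+\leq K\Delta^++A.
\end{equation}

First take $z=e$. Then $\Delta=(x\cdot y)_e$, while $\Delta'$ is within $r$ of $(x'\cdot y')_o$. Hence
\[
 K^{-1}(x\cdot y)_e-A\leq(x'\cdot y')_o\leq K(x\cdot y)_e+A+r.
\]
It follows that the boundary map is well defined and injective. By (H2), similar inequalities hold for boundary points, so it is a homeomorphism onto its image.

Next, exchanging $y$ and $z$ changes the signs of $\Delta$ and $\Delta'$. Since $\Delta'=(\Delta')^+-(-\Delta')^+$, two applications of \eqref{eq:plus} give
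\[
 \Delta'\leq K\Delta^+-K^{-1}(-\Delta)^++2A=\max\{K\Delta,K^{-1}\Delta\}+2A.
\]
By (H2) this persists, with a larger additive constant, when $x,y,z$ are replaced by distinct points $\xi,\eta,\zeta\in\partial S$. Let the visual metrics have parameters $\varepsilon,\varepsilon'$. Up to bounded factors, the ratio $t=d(\xi,\zeta)/d(\xi,\eta)$ equals $\exp(\varepsilon\Delta)$ and the corresponding ratio for the images equals $\exp(\varepsilon'\Delta')$. The latter is therefore at most
\[
 \theta(t)=c\max\bigl\{t^{K\varepsilon'/\varepsilon},\ t^{\varepsilon'/(K\varepsilon)}\bigr\}
\]
for a suitable constant $c$.
\end{proof}

\begin{proof}[Proof of \textup{VI}, \textup{VII}, \textup{IX} and \textup{IX}$'$]
Visual metrics on $\partial\XN$ exist by III and (H3). Suppose $\XN\subseteq\XNp$. Apply Proposition \ref{prop:qs} to the inclusion $W\subseteq W^{(M)}_e$, where $M=\max\{N,N'\}$, with $S=\XN$ and $S'=\XNp$. This proves VI, the case $N'=N$ being the uniqueness statement.

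If $X$ is hyperbolic, then (H4) gives $\XN=X$ for all $N\geq N_0$. So $\partial\XN$ is the Gromov boundary, and VII follows from the uniqueness in VI.

If $f\colon X\to Y$ is a quasi-isometry, Proposition \ref{prop:morse} gives $f(W)\subseteq Y^{(N')}_{f(e)}$. Now IX is Proposition \ref{prop:qs} with $o=f(e)$, $S=\XN$ and $S'=Y^{(N')}_o$.

For IX$'$, choose $N'$ with $W\subseteq\XNp$, as in IV. Restrict a quasi-isometric embedding $\XNp\to Y^{(M)}_o$ to $W$, and apply Proposition \ref{prop:qs} with $S=\XN$ and $S'=Y^{(M)}_o$.
\end{proof}

\subsection{Recovering the Morse boundary (A.VIII)}

Let $X$ be proper, and let $\mathcal B$ be the direct limit of the spaces $\partial\XN$. The maps in VI are injective, so $\mathcal B$ is the union of these spaces, and a subset of $\mathcal B$ is closed exactly when it meets each of them in a closed set.

Let $\mathcal K_N$ be the space of geodesic rays from $e$ which lie in the closure of $\WN$. It is compact by the Arzel\`a--Ascoli theorem. Proposition \ref{prop:morse}, with $f$ the identity and $r=1$, gives $N'\geq N$ such that every segment of such a ray is $N'$-Morse. So these rays lie in $\XNp$, and
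\[
 \mathcal R_N\subseteq\mathcal K_N\subseteq\mathcal R_{N'}.
\]
For $\alpha\in\mathcal K_N$, let $\iota(\alpha)\in\partial\XNp\subseteq\mathcal B$ be the class of the sequence $(\alpha(n))$. This defines $\iota$ on all Morse rays from $e$, and it has three properties.

\begin{enumerate}[label=(\alph*)]
\item \emph{The map $\iota\colon\mathcal K_N\to\partial\XNp$ is continuous.} Indeed, \eqref{eq:basic} shows that, for every $t$, we have $(\iota(\alpha)\cdot\iota(\beta))_e\geq t-\frac12d(\alpha(t),\beta(t))$.

\item \emph{The set $\iota(\mathcal K_N)$ contains $\partial\XN$.} Let $(x_n)$ represent a point of $\partial\XN$, and let $\alpha_n$ be a spoke ending at $x_n$. Since $\abs{x_n}\to\infty$, we may pass to a subsequence along which $\alpha_n$ converges to some $\alpha\in\mathcal K_N$. For fixed $t$, \eqref{eq:basic} gives $(x_n\cdot\alpha(k))_e\geq t-1$ for all large $n$ and $k$. So $(x_n)$ represents $\iota(\alpha)$.

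\item \emph{Morse rays $\alpha,\beta$ from $e$ are equivalent if and only if $\iota(\alpha)=\iota(\beta)$.} Choose $N$ so that both are spokes. If they are equivalent, then $(\alpha(i)\cdot\beta(j))_e\to\infty$ by \eqref{eq:basic}. Conversely, if these products tend to infinity, then $d(\alpha(t),\beta(t))\leq\delta$ for all $t$ by \eqref{eq:fellow}.
\end{enumerate}

By (b) and (c), $\iota$ induces a bijection $\partial_MX\to\mathcal B$. It is continuous by (a), because $\mathcal R_N\subseteq\mathcal K_N$.

To see that it is closed, let $F\subseteq\mathcal B$ be such that $\iota^{-1}(F)$ meets every $\mathcal R_N$ in a closed set. Since $\mathcal K_N\subseteq\mathcal R_{N'}$, the set $\iota^{-1}(F)\cap\mathcal K_N$ is compact. Its image $F\cap\iota(\mathcal K_N)$ is therefore closed in the metric space $\partial\XNp$. By (b), the preimage of this set under the continuous inclusion $\partial\XN\to\partial\XNp$ is $F\cap\partial\XN$, which is thus closed. Hence $F$ is closed in $\mathcal B$.

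This proves VIII and completes the proof of Theorem \ref{thm:A}.\qed

\section{Two examples}

These examples justify the remarks made after the statements in the introduction.

\begin{example}\label{ex:comb}
\emph{In the plain convention a stratum need not be quasi-convex.}
Start with the ray $[0,\infty)$ and let $e=0$. For each integer $n\geq1$, attach a Euclidean rectangle $Q_n=[0,n]\times[0,1]$ by gluing its corner $(0,0)$ to the point $n$ of the ray. The resulting proper geodesic space $X$ is quasi-isometric to a tree, so (H4) provides a gauge $N_0$ for all its geodesics. Define
\[
 N(K,0)=1,\qquad N(K,C)=N_0(K,C)\quad\text{for } C\geq1.
\]

Let $x_n$ be the corner $(n,0)$ of $Q_n$. A $(K,0)$-quasi-geodesic is continuous and injective, so it cannot pass twice through a cut point. If its endpoints lie on $[e,x_n]$, it therefore stays in the union of $Q_n$ and the segment $[0,n]$ of the ray. This union is within distance $1$ of $[e,x_n]$, so $x_n\in\XN$.

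Now let $p\neq(0,0)$ be a point of $Q_n$ with first coordinate less than $n-1$. The unique geodesic $[e,p]$ ends with the straight segment from $(0,0)$ to $p$. Choose $w$ on the side $\{n\}\times[0,1]$, not collinear with these two points. The broken line from $(0,0)$ to $w$ to $p$ is a $(K,0)$-quasi-geodesic for some $K$, and $d(w,[e,p])>1$. Hence $p\notin\XN$.

For $n\geq2$, the unique geodesic $[x_1,x_n]$ passes through the point $(n/2,0)$ of $Q_n$. This point is at distance at least $n/2-1$ from $\XN$, so $\XN$ is not quasi-convex.
\end{example}

\begin{example}\label{ex:star}
\emph{The converse of Theorem \textup{A.IX}$'$ fails.}
Let $X$ be the tree formed by segments of lengths $1,2,3,\dots$ with a common endpoint $e$, and let $Y$ be a point. Points on different segments have Gromov product zero, so all strata of both spaces have empty boundary. However, $\XN=X$ for large $N$, and this unbounded space does not quasi-isometrically embed in $Y$.
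\end{example}

\end{document}
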